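\documentclass[reprint,nofootinbib,aps,prd,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AUC}{\mathrm{AUC}}
\newcommand{\DS}{\mathrm{DS}}

\begin{document}

\title{Renormalisation-group zooming and recursive networks\\ for exactly mass-generalised jet taggers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Standardising the angular size of jets, or zooming, helps a tagger trained at low masses to work at higher ones, but leaves a gap to optimal performance that meta-learning has not closed. We show how to close it in an angular-ordered parton cascade with a running coupling, flavour-changing splittings and a fixed resolution scale. We first construct a deterministic preprocessing, which uses only the running coupling and maps the radiation of a heavy jet exactly onto that of a light one. We then prove that a recursive network trained at two low masses is near-optimal at higher masses: its AUC deficit is bounded by the square root of its excess loss at the training masses, times a factor that grows only as a power of the logarithm of the mass. Finally, we show that after the new preprocessing, a background efficiency that is flat in the momentum sharing and equal at two masses is the same at every higher mass. All results are analytic and at parton level.
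\end{abstract}

\maketitle

\section{Introduction}

Deep networks are now standard tools for tagging jets at the Large Hadron Collider (LHC), and their behaviour outside the kinematic range used for training remains a practical concern\,\cite{kumari}. When training data cover the whole range of interest, one can use parametrised networks\,\cite{baldi}, mass-unspecific training\,\cite{must,sophon} or fine-tuning\,\cite{transfer}. The problem is harder when there are no training data at the target mass, as happens when a tagger is learned from a steeply falling measured spectrum.

Dolan and Ore\,\cite{dolanore} benchmarked this problem for boosted $Z'$ bosons against QCD jets. They found that a version of zooming\,\cite{barnard} allows a network trained at 150 and 200~GeV to keep more than 90\% of the AUC of a dedicated network up to 600~GeV, and that it also reduces background sculpting. Meta-learning added little. They attributed the remaining loss to other changes in the jets, such as the growth of multiplicity. Roy and Vijay\,\cite{roy} had earlier obtained approximate mass independence by rescaling and boosting each jet to a fixed mass and energy. More recent work aligns learned representations across clustering scales, using the renormalisation group (RG) as an analogy\,\cite{rino}. The evidence for all of these methods is empirical, and we know of none that comes with a guarantee of optimality or of mass independence at an unseen mass.

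Our aim is to obtain such guarantees. This requires a definite distribution of jets, and we use an angular-ordered cascade treated to all orders in the number of emissions. The learner knows the running coupling. It does not know the colour factors, the hard splitting kernels, the decay distribution of the signal or the composition of the background, and it never sees a parton flavour.

We find that ordinary zooming fails at large mass ratios, and we give two constructions that do not. The first is a nonlinear map, \emph{RG zooming}, which makes the entire radiation pattern of each prong independent of the mass (Theorem~\ref{thm:zoom}). It can precede any classifier, and it allows exact decorrelation at unseen masses (Corollary~\ref{cor:flat}). The second is a recursive network that uses the jet at full resolution. We bound its AUC deficit at any higher mass by its excess loss at two source masses (Theorem~\ref{thm:transfer}). In particular, any minimiser of the source loss is the optimal tagger at every higher mass. We have run no simulations, and so make no numerical comparison with the detector-level results of Ref.\,\cite{dolanore}.

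Several ingredients are known. The integrated coupling is the usual evolution time of collinear fragmentation\,\cite{microjets}, and flattening a Poisson intensity by a change of variables is classical\,\cite{kingman}. Our network is a trainable form of the likelihood recursion of Dreyer, Soyez and Takacs\,\cite{dst}, which is the closest analytic work; see also Refs.\,\cite{soper,frye}. Networks on clustering trees appear in Refs.\,\cite{louppe,junipr,ttn}, and Ref.\,\cite{butter} uses the universality of splittings to extrapolate a generative network in jet multiplicity. What is new here is the exact jet-by-jet map between masses and the bound relating source loss to target performance.

Section~\ref{sec:dg} defines the task and the two kinds of zooming. The cascade and the network are specified in Sections~\ref{sec:shower} and~\ref{sec:model}. We prove the generalisation results in Section~\ref{sec:results}, treat sculpting in Section~\ref{sec:corr} and conclude in Section~\ref{sec:conc}.

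\section{Domain generalisation}
\label{sec:dg}

A domain consists of equal proportions of signal and background jets of mass $m$. There are two source masses $m_0<m_1$, and any $m\ge m_0$ may be a target. Following Ref.\,\cite{dolanore}, we judge a tagger by its \emph{domain score},
\begin{equation}
\DS(m)=\AUC(m)/\AUC^*(m).
\end{equation}
That work normalises to a network trained at the target mass. We take $\AUC^*$ from the exact likelihood ratio, which is a stricter standard. A score of 1 then means that the whole ROC curve is optimal.

We represent a jet by its angular-ordered declustering tree\,\cite{lund}. A splitting has an angle $\theta$ and a softer momentum fraction $z\le1/2$. Fix $0<z_c<1/2$, and call the splitting \emph{hard} if $z\ge z_c$ and \emph{soft} otherwise. A \emph{branch} follows the harder subjet through soft splittings and ends at a hard one, or is \emph{terminal} if there is none. For a splitting on a branch of energy $E$ we define
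\begin{equation}
Q=z_cE\theta,\qquad \mu=zE\theta .
\end{equation}
Along a branch, $Q$ decreases from a starting scale $Q_s$. A hard splitting starts two branches, at $(1-z)Q$ and $zQ$. A soft splitting starts one, at $zQ=z_c\mu$. Hard splittings are resolved if $Q>k_0$ and soft ones if $\mu>k_0$, where the cutoff $k_0$ is the same in every domain. Azimuths play no role and are left unchanged throughout.

Jets are groomed down to their first hard splitting, as in the modified mass-drop tagger\,\cite{mmdt}. This splitting has fraction $z_0$, and we define the mass by $m^2=z_0(1-z_0)E^2\theta^2$. Its scale and the starting scales of the two prongs are
\begin{equation}
\label{eq:prongs}
Q_0=\frac{z_c\,m}{\sqrt{z_0(1-z_0)}},\quad Q_1=(1-z_0)Q_0,\quad Q_2=z_0Q_0 .
\end{equation}
All scales in the jet are therefore at most $m$.

\subsection{Zooming}

Zooming multiplies all angles in a jet by a common factor\,\cite{barnard,dolanore}. In the collinear limit the procedure of Ref.\,\cite{roy} does the same, and also multiplies all energies by a common factor. Both preserve the momentum fractions. They would be exact symmetries of the radiation if there were no cutoff and the coupling did not run.

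\subsection{Renormalisation-group zooming}
\label{sec:rgzoom}

Let $a(\mu)=\alpha_s(\mu)/\pi$ and define
\begin{equation}
\begin{gathered}
T(Q)=\int_{k_0}^{Q}\frac{d\mu}{\mu}\,a(\mu),\qquad U(Q)=\frac{T(Q)}{a(Q)},\\
A(Q)=\int_{k_0}^{Q}\frac{d\mu}{\mu}\,T(\mu),
\end{gathered}
\end{equation}
with all three set to zero for $Q\le k_0$. We assume that $a$ is continuous and strictly decreasing to zero on $[k_0,\infty)$, and that $T$ is unbounded. This holds for one- and two-loop running above the Landau pole.

The RG zoom $\mathcal Z$ sends a jet of mass $m\ge m_0$ to an image jet of mass $m_0$, whose scales we mark with a bar. It keeps $z_0$ and gives the prongs the starting scales $\bar Q_i=Q_i\,m_0/m$. A branch with starting scale $Q_s$ and image starting scale $\bar Q_s$ is then processed as follows.
\begin{enumerate}
\item Give each splitting a time $t$, and each soft splitting a depth $u$:
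\begin{equation}
\label{eq:tu}
t=T(Q_s)-T(Q),\qquad u=\frac{T(Q)-T(\mu)}{a(Q)} .
\end{equation}
\item Find the image scales with the same $t$ and $u$:
\begin{equation}
\label{eq:image}
\begin{aligned}
T(\bar Q)&=T(\bar Q_s)-t,\\
T(\bar\mu)&=T(\bar Q)-a(\bar Q)\,u .
\end{aligned}
\end{equation}
If a right-hand side is not positive, delete the splitting and the branches that descend from it.
\item A retained hard splitting keeps its fraction, $\bar z=z$. A retained soft splitting has $\bar z=z_c\bar\mu/\bar Q$.
\item Repeat on the new branches, with the image starting scales determined by $\bar Q$ and $\bar z$.
\end{enumerate}
The map uses no labels and takes one pass through the tree. Its output is again a tree of angles and momentum fractions, from which any network input can be built.

At one loop, $a(Q)=b/L$ with $L=\ln(Q/\Lambda)$ and $b=6/(33-2n_f)$. Write $L_s$, $L_\mu$ and $L_0$ for the values of $L$ at $Q_s$, $\mu$ and $k_0$. Then Eq.\,\eqref{eq:image} becomes
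\begin{equation}
\label{eq:oneloop}
\frac{\bar L}{\bar L_s}=\frac{L}{L_s},\qquad
\frac{\bar L_\mu}{\bar L}=\left(\frac{L_\mu}{L}\right)^{L/\bar L}.
\end{equation}
Thus RG zooming rescales the logarithm of $Q/\Lambda$, where ordinary zooming rescales $Q$ itself.

\section{Shower details}
\label{sec:shower}

We use an angular-ordered cascade\,\cite{mw} in which each branch has an unobserved flavour $f\in\{q,g\}$. Quarks and antiquarks are not distinguished. As $Q$ decreases towards $k_0$, soft gluons are emitted without recoil at the rate
\begin{equation}
\label{eq:soft}
2C_f\,a(\mu)\,\frac{d\mu}{\mu}\frac{dQ}{Q},\qquad k_0<\mu<Q .
\end{equation}
Independently, hard splittings occur at the rate
\begin{equation}
\label{eq:hard}
K_{f\to f'f''}(z)\,a(Q)\,dz\,\frac{dQ}{Q},\qquad z_c\le z\le\tfrac12 .
\end{equation}
The channels are $q\to qg$, $q\to gq$, $g\to gg$ and $g\to qq$, with the harder daughter written first. All new branches, including the soft gluons, shower independently by the same rules. The starting scale of a daughter is at most $1-z_c$ times that of its parent, so the tree is finite.

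We assume only that $C_g>C_q>0$ and that the four kernels are bounded above and below by positive constants. We write
\begin{equation}
B_f=\sum_{f'f''}\int_{z_c}^{1/2}\!dz\,K_{f\to f'f''}(z),\qquad \Gamma=\max_fB_f .
\end{equation}
In QCD, $C_q=C_F$, $C_g=C_A$ and the kernels are the Altarelli--Parisi functions. Relative to the collinear cascade of Ref.\,\cite{dst}, we have taken the soft limit below $z_c$ and evaluated the coupling at $z_cE\theta$ above it. Proposition~\ref{prop:full} addresses these simplifications.

Signal jets have two quark prongs. Their fraction $z_0$ has a mass-independent density $H(z_0)$, which is also bounded above and below by positive constants.

Background prongs come from the first hard splitting of a quark or gluon. If that parton starts at the scale $Q_R$, it reaches $Q_0$ with probability $e^{-B_f[T(Q_R)-T(Q_0)]}$. Since $dQ_0/Q_0=dm/m$ at fixed $z_0$, the \emph{hard configuration} $(z_0,f_1,f_2)$ at mass $m$ has density proportional to
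\begin{equation}
\label{eq:bkg}
\pi_f\,K_{f\to f_1f_2}(z_0)\,a(Q_0)\,e^{B_fT(Q_0)} .
\end{equation}
Here $f=g$ if $f_1=f_2$, and $f=q$ otherwise. The constants $\pi_f>0$ absorb the production rates and the dependence on $Q_R$. We take the prongs to be contained in the jet, and use Eq.\,\eqref{eq:bkg} with fixed $\pi_f$ at every mass.

The domain shift therefore has three parts. Heavier jets have more phase space above the cutoff, they probe a smaller coupling, and their background has a different flavour composition.

\section{Model details}
\label{sec:model}

The \emph{skeleton} of a jet consists of the prongs and all branches reached from them through hard splittings alone. For a skeleton branch $e$, let $N_e$ be its number of soft emissions. Let $t_e$ and $A_e$ be the amounts by which $T$ and $A$ decrease along it, where a terminal branch runs down to the cutoff.

Working upwards from the terminal branches, the network computes
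\begin{equation}
\label{eq:rho}
\rho_e=\kappa N_e-\gamma A_e-\beta t_e+V_e .
\end{equation}
For a terminal branch $V_e=0$. Otherwise
\begin{equation}
\label{eq:V}
V_e=\ln\frac{e^{w_1(z)+\rho'+\rho''}+e^{w_2(z)}}{e^{\rho''}+e^{w_3(z)+\rho'}},
\end{equation}
where $\rho'$ and $\rho''$ belong to the harder and softer daughters. The output $s$ is the log-odds for background, and is obtained from the prong values $\rho_1,\rho_2$ by
\begin{multline}
\label{eq:head}
e^{s}=a(Q_0)\,e^{c+\sigma T(Q_0)}\\
\times\sum_{i,j\in\{0,1\}}e^{h_{ij}(z_0)+\beta\mathbf 1_{i=j}T(Q_0)+i\rho_1+j\rho_2}.
\end{multline}
The offset $c$ is zero at $m_0$ and equals a parameter $c_1$ at $m_1$. Its value at a target mass does not affect the ROC curve.

The trainable parameters $\vartheta$ are the five numbers $\kappa,\gamma,\beta,\sigma,c_1$ and the seven functions $w_k,h_{ij}$ on $[z_c,1/2]$. The functions are arbitrary and could, for instance, be small neural networks. We call $\vartheta$ \emph{admissible} if all twelve entries are bounded in modulus by a constant $M$ and $\kappa\ge1/M$. We write $\|\vartheta\|^2$ for the sum of the squares of the numbers and of the $L^2$ norms of the functions.

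This architecture contains the likelihood ratio, by the argument of Ref.\,\cite{dst}. Up to flavour-independent factors, which include the showers of the soft gluons, the likelihood of the tree starting at $e$ is
\begin{equation}
p_f=C_f^{N_e}\,e^{-2C_fA_e-B_ft_e}\sum_{f'f''}K_{f\to f'f''}(z)\,p'_{f'}\,p''_{f''} .
\end{equation}
The sum is replaced by 1 for a terminal branch. Hence $\rho_e=\ln(p_g/p_q)$ obeys Eqs.\,\eqref{eq:rho} and~\eqref{eq:V} with
\begin{equation}
\begin{gathered}
\kappa=\ln\frac{C_g}{C_q},\quad \gamma=2(C_g-C_q),\quad \beta=B_g-B_q,\\
(e^{w_1},e^{w_2},e^{w_3})=\frac{(K_{g\to gg},K_{g\to qq},K_{q\to gq})}{K_{q\to qg}} .
\end{gathered}
\end{equation}
Let the index value 1 denote a gluon prong. Summing over the hard configurations in Eq.\,\eqref{eq:bkg} and dividing by the signal density gives Eq.\,\eqref{eq:head}, with $\sigma=B_q$ and $e^{h_{ij}}\propto\pi_fK_{f\to f_1f_2}/H$. The offset accounts for the normalisation of Eq.\,\eqref{eq:bkg}. We denote these true values by $\vartheta^*$ and the exact log-likelihood ratio by $s^*$, and we take $M$ large enough that $\vartheta^*$ is admissible.

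Training uses the ordinary cross-entropy $\mathcal L_m$, understood as an expectation over the domain. The excess loss on the sources is
\begin{equation}
\Delta(\vartheta)=\sum_{m\in\{m_0,m_1\}}\left[\mathcal L_m(\vartheta)-\mathcal L_m(\vartheta^*)\right].
\end{equation}

\section{Results and Discussion}
\label{sec:results}

\subsection{Limits of zooming}

We begin with the obstacle faced by ordinary zooming. One may either keep the physical cutoff or raise it in proportion to the mass, and neither choice gives a mass-independent radiation pattern.

\begin{proposition}
\label{prop:nogo}
For both classes, the following hold with probability tending to one as $m\to\infty$.
(i) The jet contains a splitting whose $z$ is smaller than any that can occur at the source masses.
(ii) If the cutoff is raised to $k_0m/m_0$, neither prong has any resolved splitting.
\end{proposition}

\begin{proof}
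(i) Source jets have $z>z_ck_0/m_1$. Emissions with smaller $z$ are those with $\mu<k_0Q/m_1$. Fix $\epsilon>0$. For large $m$, the first prong has no hard splitting while $T$ falls by $\epsilon$ with probability at least $e^{-\Gamma\epsilon}$. The number of such emissions in that stretch is Poisson, with mean at least
\begin{equation*}
\frac{2C_q\epsilon}{a(k_0)}\left[T(Q_1)-\epsilon-a(k_0)\ln\frac{m_1}{k_0}\right].
\end{equation*}
This diverges with $m$. The claim follows on letting $\epsilon\to0$.

(ii) Put $\ell=\ln(m_0/k_0)$. By Eqs.\,\eqref{eq:soft} and~\eqref{eq:hard}, the integrated rate above the raised cutoff on either prong is at most $a(k_0m/m_0)(C_g\ell^2+\Gamma\ell)$, which tends to zero.
\end{proof}

In the first case the zoomed jets leave the support of the training data. Any tagger can then be altered so that its AUC tends to $1/2$, without changing its output on a single source jet. In the second case the only information left is $z_0$.

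\subsection{Exact standardisation}

\begin{theorem}
\label{thm:zoom}
Let $J$ be a jet of mass $m\ge m_0$ with a given hard configuration. Then $\mathcal Z(J)$ has exactly the distribution of a jet of mass $m_0$ with that configuration. This holds for all colour factors and hard kernels.
\end{theorem}

\begin{proof}
We show that whenever $\bar Q_s\le Q_s$, the image of a cascade started at $Q_s$ is a cascade of the same flavour started at $\bar Q_s$.

The change of variables in Eq.\,\eqref{eq:tu} is triangular, with
\begin{equation}
|dt|=a(Q)\frac{dQ}{Q},\qquad |du|=\frac{a(\mu)}{a(Q)}\frac{d\mu}{\mu}\quad\text{at fixed }Q.
\end{equation}
The rates \eqref{eq:soft} and~\eqref{eq:hard} become $2C_f\,dt\,du$ and $K_{f\to f'f''}(z)\,dt\,dz$, which contain no scale. Take independent Poisson processes with these intensities on all of $t,u>0$. A branch started at $Q_s$ consists of the first hard point, provided that it has $t<T(Q_s)$, together with the earlier soft points in the window
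\begin{equation}
\mathcal W(Q_s)=\{(t,u):t<T(Q_s),\ u<U(Q(t))\}.
\end{equation}

At equal $t$ we have $T(\bar Q)\le T(Q)$, so $\bar Q\le Q$ and $a(\bar Q)\ge a(Q)$. It follows that $U(\bar Q)\le U(Q)$, and hence $\mathcal W(\bar Q_s)\subseteq\mathcal W(Q_s)$. Step 2 retains exactly the soft points in the smaller window, and retains the hard point exactly when $t<T(\bar Q_s)$. The image branch is therefore the branch that the same Poisson processes would produce from $\bar Q_s$.

For a retained soft point we also have
\begin{equation}
T(\bar\mu)=T(\bar Q)-a(\bar Q)u\le T(Q)-a(Q)u=T(\mu),
\end{equation}
so $\bar\mu\le\mu$. Every retained daughter thus has an image starting scale no larger than its true one, and no larger than $(1-z_c)\bar Q_s$.

Now use induction on the least $n\ge0$ with $(1-z_c)^n\bar Q_s\le k_0$. For $n=0$, both the image and a cascade started at $\bar Q_s$ are empty. For $n>0$, condition on the first branch and on the flavours of its daughters. The daughters shower independently, and by the induction hypothesis their images are cascades started at the image scales. These scales depend only on the image branch, so the image tree has the required distribution. Applying this to the two prongs proves the theorem.
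\end{proof}

After RG zooming, the signal distribution is identical in all domains, including its multiplicity and all of its correlations. The background changes only through the weights in Eq.\,\eqref{eq:bkg}, to which we return in Section~\ref{sec:corr}. The proof is the same for any number of prongs or flavours.

No preprocessing with this invariance can keep more information. Suppose that $\mathcal Y_m(J)$ has a mass-independent distribution for each hard configuration. By Theorem~\ref{thm:zoom}, it is distributed as $\mathcal Y_{m_0}(\mathcal Z(J))$ in both classes. Every ROC curve available from $\mathcal Y_m$ is therefore available from $\mathcal Z$.

The next result shows that the map does not depend on our idealised separation of soft and hard splittings. Consider the cascade of Ref.\,\cite{dst}, with one-loop running. Every splitting with $z\le1/2$ and $zE\theta>k_0$ occurs at the rate $a(zE\theta)P_{f\to f'}(z)\,dz\,d\theta/\theta$, where $P$ is the complete leading-order splitting function and $f'$ is the flavour of the harder daughter. That daughter continues with energy $(1-z)E$. We record the primary splittings of a prong, meaning those found by always following the harder daughter.

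To this sequence we apply Eq.\,\eqref{eq:oneloop} with $z_c=1/2$, so that every splitting is mapped as a soft one. The branch is restarted after each splitting, at the true scale $(1-z)Q$. The new image scale is $(1-\bar z)\bar Q$ if the splitting is retained, and $\bar Q$ if it is deleted.

\begin{proposition}
\label{prop:full}
Suppose that $Q_s\ge2\bar Q_s$ and $a(k_0)\le D\,a(Q_s)$. The total variation distance between the image sequence and the primary sequence of a prong of the same flavour started at $\bar Q_s$ is at most $C_D\,\alpha_s(k_0)$. The constant $C_D$ depends only on $D$ and $n_f$.
\end{proposition}

\begin{proof}
Since $\alpha_s(k_0)=\pi b/L_0$, we need a bound of order $1/L_0$ at fixed $D$, and may assume $L_0\ge2$. In the variables $(t,u)$ the rates are $zP_{f\to f'}(z)\,dt\,du$. Each function $zP$ is Lipschitz on $[0,1/2]$, and it vanishes at $z=0$ if $f'\ne f$. The fraction is $z=e^{-\ell}/2$, where
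\begin{equation}
\ell=L(1-e^{-u/L}),\qquad \frac{du}{d\ell}=\frac{L}{L-\ell}\le D .
\end{equation}
The same relations hold with bars. As $\ell$ increases with $L$ at fixed $u$, we have $\bar\ell\le\ell\le u$ whenever $\bar L\le L$.

Run the image alongside a true prong started at $\bar Q_s$, in the accumulated time $t\le b\ln D$. Couple them so that they make identical splittings at the smaller of their two rates. They agree unless one of three events occurs, and we bound the probability of each being the first.

(a) A splitting occurs in only one of them. We have $|\bar z-z|\le\bar z(u-\bar\ell)$, and
\begin{equation*}
u-\bar\ell=\int_0^{\bar\ell}\frac{x\,dx}{\bar L-x}\le\frac{\bar\ell^{\,2}}{2L_0}.
\end{equation*}
Thus $\int du\,|\bar z-z|\le D/(2L_0)$. By the Lipschitz property, the integrated difference of the rates is $O(1/L_0)$.

(b) A deleted splitting changes the flavour. Deleted splittings have $\ell\ge\bar L-L_0$. Also $\bar L$ is decreasing, with $dt=-b\,d\bar L/\bar L$ between splittings. Therefore
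\begin{equation}
\label{eq:deleted}
\int dt\int_{\rm deleted}\!\!du\;z\le\frac D2\int dt\,e^{-(\bar L-L_0)}\le\frac{bD}{2L_0}.
\end{equation}
The flavour-changing rates are $O(z)$, so this event has probability $O(1/L_0)$.

(c) $L$ falls below $\bar L$. Initially $\ln(L/\bar L)\ge\ln2/(DL_0)$. This quantity is constant between splittings. It does not decrease at a retained splitting, since $z\le\bar z$. At a deleted splitting $L$ falls by $-\ln(1-z)\le2z$, so $\ln(L/\bar L)$ falls by at most $4z/L_0$. The event therefore requires the deleted fractions to sum to at least $\ln2/(4D)$. By Eq.\,\eqref{eq:deleted} and Markov's inequality, its probability is $O(1/L_0)$.
\end{proof}

The condition on $D$ allows $\ln(m/m_0)$ to be of order $1/\alpha_s$. The error is thus of order $\alpha_s$ with no logarithmic enhancement.

\subsection{Optimal tagging at unseen masses}

RG zooming achieves invariance by discarding the extra radiation of a heavy jet. An optimal tagger has to use that radiation, although Proposition~\ref{prop:nogo} shows that such jets lie outside the training data. The recursive network is able to do so.

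\begin{theorem}
\label{thm:transfer}
Let $m_1>m_0>k_0/z_c^2$. There is a constant $C$ such that every admissible network satisfies, at every mass $m\ge m_0$,
\begin{equation}
\label{eq:main}
1-\DS(m)\le C\,\Xi(m)\sqrt{\Delta(\vartheta)},
\end{equation}
where
\begin{equation}
\Xi(m)=[1+U(m)]\,e^{\Gamma T(m)} .
\end{equation}
The constant depends on the model of Section~\ref{sec:shower} and on $m_0$, $m_1$ and $M$, but not on $m$ or $\vartheta$.
\end{theorem}

For $z_c=0.1$ and $k_0=1$~GeV the condition reads $m_0>100$~GeV, which admits the source masses of 150 and 200~GeV used in Ref.\,\cite{dolanore}.

The proof has two parts. The source loss controls all of the parameters, even though no flavour is observed. Errors in the parameters then accumulate at most additively over a larger tree. Below, $\delta$ denotes the difference between a quantity at $\vartheta$ and at $\vartheta^*$, and $C$ may change from line to line.

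\begin{lemma}
\label{lem:source}
Every admissible $\vartheta$ obeys $\|\delta\vartheta\|^2\le C\Delta(\vartheta)$.
\end{lemma}

\begin{proof}
We recover the parameters from the output on eight simple types of jet. Fix a source mass, and put $x=e^\kappa>1$ and $G=\gamma A+\beta T$. A terminal branch that starts at $Q$ and has $N$ soft emissions has $e^\rho=x^Ne^{-G(Q)}$.

\emph{Two terminal prongs.} If the prongs have $N_1$ and $N_2$ soft emissions, then $e^s$ equals
\begin{equation}
\label{eq:Y}
Y_{N_1N_2}=\sum_{i,j}X_{ij}\,x^{iN_1+jN_2},
\end{equation}
where
\begin{multline}
\label{eq:X}
\ln X_{ij}=h_{ij}(z_0)+c+\ln a(Q_0)\\
+(\sigma+\beta\mathbf 1_{i=j})T(Q_0)-iG(Q_1)-jG(Q_2).
\end{multline}
We use the five types $N_1N_2=00,10,20,01,11$. They give
\begin{equation}
x=\frac{Y_{20}-Y_{10}}{Y_{10}-Y_{00}},
\end{equation}
whose denominator is $(x-1)(X_{10}+X_{11})>0$. The four equations with $N_1,N_2\le1$ then determine the $X_{ij}$, since their matrix is the tensor square of the invertible matrix $\left(\begin{smallmatrix}1&1\\1&x\end{smallmatrix}\right)$.

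\emph{One further hard splitting.} Choose a closed interval $I$ of positive length inside $(k_0/z_c,\,z_cm_0)$. For $Q\in I$ and all $z,z_0\in[z_c,1/2]$, we have $zQ>k_0$ and $Q<Q_1$. Let the second prong have no splitting. Let the first prong emit nothing before a hard splitting at $(Q,z)$, whose daughters are terminal and have $N'$ and $N''$ soft emissions. Then
\begin{equation}
\begin{aligned}
e^s&=X_{00}+X_{01}+(X_{10}+X_{11})F_{N'N''},\\
F_{N'N''}&=\frac{W_1x^{N'+N''}+W_2}{x^{N''}+W_3x^{N'}},
\end{aligned}
\end{equation}
with
\begin{equation}
\label{eq:W}
\begin{aligned}
\ln W_1&=w_1(z)+G(Q)-G((1-z)Q),\\
\ln W_2&=w_2(z)+G(Q)+G(zQ),\\
\ln W_3&=w_3(z)+G(zQ)-G((1-z)Q).
\end{aligned}
\end{equation}
We use the three types $N'N''=00,10,01$. Their outputs determine the corresponding $F$, because the $X_{ij}$ are known. With $r=F_{01}/F_{10}$ one finds
\begin{equation}
W_3=\frac{rx-1}{x-r},\qquad x-r=\frac{x^2-1}{x+W_3}>0 .
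\end{equation}
The equations $W_1+W_2=(1+W_3)F_{00}$ and $xW_1+W_2=(1+xW_3)F_{10}$ then give $W_1$ and $W_2$.

\emph{Stability.} For admissible parameters, $(\kappa,\ln X_{ij},\ln W_k)$ lies in a fixed compact box with $\kappa\ge1/M$. The inversion formulae above are smooth on a neighbourhood of the compact image of this box, and so are Lipschitz on that image. Uniformly in $(z_0,z,Q)$, therefore,
\begin{equation}
\label{eq:lip}
(\delta\kappa)^2+\sum_{ij}(\delta\ln X_{ij})^2+\sum_k(\delta\ln W_k)^2
\le C\sum_{\rm types}(\delta s)^2 .
\end{equation}

The excess cross-entropy of a jet is $\psi(s)-\psi(s^*)-\psi'(s^*)\delta s$, where $\psi(s)=\ln(1+e^s)$. It is never negative. On the eight types $s$ and $s^*$ are bounded, so it is at least a positive constant times $(\delta s)^2$.

Each type also occurs often enough. Every branch that is required to emit starts strictly above the cutoff, uniformly in the kinematics, since $Q_1\ge Q_2\ge z_c^{3/2}m_0>k_0$ and $I$ is closed. All Sudakov exponents are bounded. In the signal sample, the first five types therefore have densities in $z_0$ that are bounded away from zero, and the last three have such densities in $(z_0,z,Q)$. Hence the integral of Eq.\,\eqref{eq:lip} over $[z_c,1/2]^2\times I$ is at most $C\Delta$, at either source mass.

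\emph{Separating the parameters.} We now have $(\delta\kappa)^2\le C\Delta$. Next consider
\begin{multline}
\delta\ln W_2=\delta w_2(z)+\delta\gamma\,[A(Q)+A(zQ)]\\
+\delta\beta\,[T(Q)+T(zQ)].
\end{multline}
Its variance over $Q\in I$, integrated over $z$, is a quadratic form in $(\delta\gamma,\delta\beta)$ that is at most $C\Delta$. If this form vanishes, differentiating in $\ln Q$ gives, for some $z$ and all $Q\in I$,
\begin{equation}
\delta\gamma\,[T(Q)+T(zQ)]+\delta\beta\,[a(Q)+a(zQ)]=0 .
\end{equation}
Both brackets are positive and their ratio is strictly increasing, so $\delta\gamma=\delta\beta=0$. The form is thus positive definite, and $(\delta\gamma)^2+(\delta\beta)^2\le C\Delta$. Equation~\eqref{eq:W} then gives $\int(\delta w_k)^2dz\le C\Delta$.

Finally, subtract $\delta\ln X_{01}$ at $m_0$ from its value at $m_1$. Apart from terms already bounded, the difference is
\begin{equation}
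\delta c_1+\delta\sigma\,[T(Q_0m_1/m_0)-T(Q_0)],
\end{equation}
with $Q_0$ evaluated at $m_0$. Since $a$ is strictly decreasing, the bracket is not constant in $z_0$. Hence $(\delta c_1)^2+(\delta\sigma)^2\le C\Delta$, and Eq.\,\eqref{eq:X} gives $\int(\delta h_{ij})^2dz_0\le C\Delta$.
\end{proof}

\begin{lemma}
\label{lem:target}
At a mass $m\ge m_0$, give the offset $c$ its true value. Then $\E|\delta s|\le C\,\Xi(m)\|\delta\vartheta\|$ in either class.
\end{lemma}

\begin{proof}
The derivative of Eq.\,\eqref{eq:V} with respect to $\rho'$, $\rho''$ or any $w_k$ is a difference of two numbers in $[0,1]$. It therefore has modulus at most 1, as do $\partial s/\partial\rho_1$ and $\partial s/\partial\rho_2$. Induction up the skeleton gives
\begin{multline}
\label{eq:sum}
|\delta s|\le\sum_{ij}|\delta h_{ij}(z_0)|+(|\delta\sigma|+|\delta\beta|)\,T(m)\\
+\sum_e\big(|\delta\kappa|N_e+|\delta\gamma|A_e+|\delta\beta|t_e\big)+\sum_{v,k}|\delta w_k(z_v)|,
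\end{multline}
where $v$ runs over the hard splittings of skeleton branches.

Along any path down the skeleton, the times $t_e$ add up to at most $T(m)$. In this accumulated time each branch splits in two at a rate no larger than $\Gamma$, so the expected number of branches present at time $t$ is at most $2e^{\Gamma t}$. Thus
\begin{equation}
\tau\equiv\E\sum_et_e\le\frac2\Gamma\,e^{\Gamma T(m)} .
\end{equation}
Along a branch, $A_e=\int U\,dt\le U(m)\,t_e$. Expected counts equal expected integrated rates, so for any $\phi\ge0$,
\begin{equation}
\begin{gathered}
\E\sum_eN_e\le2C_gU(m)\,\tau,\\
\E\sum_v\phi(z_v)\le C\tau\int\phi(z)\,dz .
\end{gathered}
\end{equation}

It remains to bound the density of $z_0$. For the signal it is bounded by assumption. For the background, $Q_0$ varies with $z_0$ by a bounded factor, so $T(Q_0)$ varies by a bounded amount. Equation~\eqref{eq:bkg} then bounds the density by $Ca(k_0)/a(m)\le CU(m)$. Taking the expectation of Eq.\,\eqref{eq:sum} and using the Cauchy--Schwarz inequality proves the lemma.
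\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The offset does not affect the AUC, so we give it its true value. Let $\eta=\psi'(s^*)$ be the probability that a jet is background, and let $\hat\eta=\psi'(s)$. We use the standard pairwise form of the AUC\,\cite{clv}. For two independent jets from the domain,
\begin{equation}
\AUC=4\,\E\left[\eta(1-\eta')\,\Theta(s-s')\right],
\end{equation}
where $\Theta(0)=1/2$. Symmetrising in the two jets, this equals $2\,\E[(\eta-\eta')\Theta(s-s')]$ plus a term that does not depend on $s$.

A pair contributes to $\AUC^*-\AUC$ only if $s$ ties or misorders it. For such a pair, $|\eta-\eta'|\le|\hat\eta-\eta|+|\hat\eta'-\eta'|$. Since $\psi''\le1/4$,
\begin{equation}
\AUC^*-\AUC\le4\,\E|\hat\eta-\eta|\le\E|\delta s| .
\end{equation}
The theorem follows from the two lemmas and $\AUC^*\ge1/2$.
\end{proof}

There is consequently no irreducible loss from changing the mass. Any training procedure that drives $\Delta$ to zero drives the domain score to 1 at every higher mass, with no meta-learning and no target data.

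The cost of extrapolating grows slowly. At one loop, with $L=\ln(m/\Lambda)$,
\begin{equation}
\Xi(m)=\left[1+L\ln\frac{L}{L_0}\right]\left(\frac{L}{L_0}\right)^{b\Gamma}.
\end{equation}
The QCD kernels with $n_f=5$ and $z_c=0.1$ have $\Gamma\simeq10.1$ and $b\Gamma\simeq2.6$. For $k_0=1$~GeV and $\Lambda=0.1$~GeV, $\Xi$ grows by a factor of about two between 150 and 600~GeV. We have not evaluated $C$, which may be large. The theorem fixes the scaling with mass and source loss, but not the size of the training set needed in practice.

The result extends to weak supervision. Suppose that at each source mass one has two equally large mixed samples, with known signal fractions $\alpha_1\ne\alpha_2$. Train the network to separate them using the log-odds
\begin{equation}
\ln\frac{\alpha_1+(1-\alpha_1)e^s}{\alpha_2+(1-\alpha_2)e^s}.
\end{equation}
The derivative of this expression in $s$ never vanishes, so the excess loss again dominates a multiple of $(\delta s)^2$ on the eight types. The pooled sample contains a positive fraction of signal. These are the only properties of the training used in Lemma~\ref{lem:source}, and so Eq.\,\eqref{eq:main} holds with a different constant.

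\section{Correlation with jet mass}
\label{sec:corr}

Ref.\,\cite{dolanore} observed that taggers which generalise well also sculpt the background less. A high domain score cannot guarantee this, because adding a function of $m$ to a tagger changes its sculpting and leaves every domain score fixed. Sculpting can be removed with a mass-dependent threshold or quantile transformation\,\cite{ddt,klein,cdot}, but those methods need the background distribution at the target mass, or an extrapolation of it. With RG zooming, two source masses suffice.

\begin{corollary}
\label{cor:flat}
Let $m_1>m_0>k_0/z_c^2$, and consider a possibly randomised selection that depends only on $\mathcal Z(J)$.
(i) Its signal efficiency is the same for all $m\ge m_0$.
(ii) If its background efficiency at each fixed $z_0$ equals $\varepsilon$ at both $m_0$ and $m_1$, then its background efficiency equals $\varepsilon$ at every $m\ge m_0$.
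(iii) For each $0<\varepsilon<1$, some selection satisfying (ii) has signal efficiency greater than $\varepsilon$.
\end{corollary}

\begin{proof}
Part (i) is immediate from Theorem~\ref{thm:zoom}.

For (ii), fix $z_0$ and the initiating flavour $f$. By Eq.\,\eqref{eq:bkg}, the distribution of the prong flavours is then independent of $m$. By Theorem~\ref{thm:zoom}, so is the efficiency $\varepsilon_f(z_0)$. The background efficiency at fixed $z_0$ is
\begin{equation}
(1-y)\,\varepsilon_q(z_0)+y\,\varepsilon_g(z_0),
\end{equation}
where the gluon fraction $y$ depends on the mass through $y/(1-y)\propto e^{(B_g-B_q)T(Q_0)}$. If $B_g=B_q$, this does not depend on $m$ at all. Otherwise $y$ differs at the two source masses, and the hypothesis forces $\varepsilon_q=\varepsilon_g=\varepsilon$. In either case the efficiency is $\varepsilon$ for every $z_0$ and $m$, and so also after averaging over $z_0$.

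For (iii), fix $z_0$ and take the four types of image jet with terminal prongs and $N_1,N_2\in\{0,1\}$. Their probabilities form a vector in $\mathbb R^4$ for the signal and for each of the two backgrounds. Divide these componentwise by the signal vector. As in Eq.\,\eqref{eq:Y}, the quark background becomes a positive combination of $x^{N_1}$ and $x^{N_2}$, and the gluon background a positive combination of $1$ and $x^{N_1+N_2}$, with $x=C_g/C_q$. The three vectors are therefore linearly independent. Start from the constant acceptance probability $\varepsilon$. On the four types, add a small positive multiple of the component of the signal vector orthogonal to both background vectors. This raises the signal efficiency and leaves $\varepsilon_q$ and $\varepsilon_g$ unchanged.
\end{proof}

One can therefore maximise the signal efficiency subject to the condition in (ii), using any architecture and only source data. Both efficiencies of the resulting selection carry over unchanged to all higher masses. The shape of the background spectrum is preserved exactly, even though its flavour composition varies.

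\section{Conclusions}
\label{sec:conc}

Zooming removes the change in angular scale between jets of different masses, but not the effects of the cutoff, the running coupling or the background composition. We have shown that all three can be handled exactly in an angular-ordered cascade.

RG zooming makes the radiation of each prong independent of the mass, and no other preprocessing with this property keeps more information. It also turns decorrelation at two low masses into decorrelation at every higher mass. When optimal discrimination is the aim, a recursive network trained at two masses has a domain score that approaches 1 as its excess source loss vanishes, with a prefactor that is polylogarithmic in the target mass.

These statements concern groomed, parton-level jets in the collinear limit. Proposition~\ref{prop:full} controls RG zooming for primary splittings with the complete leading-order kernels and recoil, whereas Theorem~\ref{thm:transfer} relies on the cascade of Section~\ref{sec:shower}. We have not treated wide-angle radiation, clustering effects, hadronisation, pile-up or detector response. Whether the gains survive these effects is open, and repeating the benchmark of Ref.\,\cite{dolanore} with Eq.\,\eqref{eq:oneloop} in place of ordinary zooming would be a direct first test.

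\end{document}
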